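# Single-vortex ground state and precession without the rigid-vortex assumption in spherical Bose-Einstein condensates with a minimal monopole

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopole of magnetic charge 1/2 forces a spherical Bose-Einstein condensate to carry a vortex. The motion of this vortex in an external magnetic field has so far been derived by treating it as rigid and fitting its profile. Here we derive the motion from the two-dimensional Gross-Pitaevskii equation, with controlled errors. For every repulsive interaction strength $\lambda$, we prove that the axisymmetric vortex is the only ground state up to symmetries. We then bound its deformation by the excess energy, uniformly in the core size, and obtain a precession law that holds for all times. We also construct exactly precessing solutions and determine their frequency through order $1/\lambda$. The finite-core correction to the Larmor frequency is of order $\ln\lambda/\lambda$, rather than the order $1/\lambda$ given by the fitted profile.

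## I. Introduction

Dirac's quantization condition allows a magnetic monopole to have an integer or a half-integer charge [1]. On a sphere that encloses the monopole, the wave function is described by two overlapping gauges, and its zeros have a total winding number equal to twice the charge [2]. Synthetic monopoles have been created in Bose-Einstein condensates (BECs) [3], and vortex patterns on spherical shells have been predicted for integer charges [4].

Chen, Jiang, Bai, Yang, and Zheng proposed a realization of the minimal charge 1/2 and studied the resulting single vortex [5]. They fitted its profile by a hyperbolic tangent and assumed that it moves without deformation. In a uniform field $B$, in units where $\hbar$, the atomic mass, and the radius equal one, they found that a vortex at polar angle $\theta_v$ precesses with frequency

$$
\omega_m=-\frac{B}{2}(1-n_{\rm miss})+\frac{B^2}{2}n_{\rm miss}\cos\theta_v. \tag{1}
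$$

Their fit gives $n_{\rm miss}\simeq6.8/\lambda$ for the fraction of atoms missing from the core at strong interaction. The later multivortex theory [6] also assumes rigid vortices. Rigorous point-vortex laws on closed surfaces [7] concern the limit of vanishing core size, in which the $n_{\rm miss}$ terms disappear. Two questions remain: whether the axisymmetric vortex is really the ground state, and what the finite-core correction is when the condensate is free to deform.

The first question belongs to a difficult class of symmetry problems. Its Ginzburg-Landau counterpart was settled in the plane by Mironescu [8], and only recently in the disk [9,10] and for a dynamical gauge field in the plane [11]. Nonlinear stability of the planar vortex was proved in Ref. [12]. These results do not cover the monopole sphere.

In this article, we answer both questions for the Gross-Pitaevskii equation (GPE) on the sphere. We use Mironescu's idea of dividing by the symmetric vortex and applying a Pohozaev identity to the quotient [8], together with the energy splitting of Ref. [13]. The new ingredient is a weight that turns the energy difference into a sum of nonnegative terms and remains effective under perturbations, uniformly in $\lambda$.

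In Sec. II, we define the model and bound the vortex profile $f(\theta)$.

In Sec. III, we prove that this vortex is the unique ground state, up to rotations and a phase, for every $\lambda>0$.

In Sec. IV, we prove a stability inequality that replaces the assumption of rigidity.

In Sec. V, we show that the precession frequency is

$$
\omega=-\frac B2(1-\nu_1)+\frac{B^2}{2}\nu_2\cos\theta_v,\qquad
\nu_k=-\int P_k(\cos\theta)f^2\,dS, \tag{2}
$$

where $P_k$ is a Legendre polynomial. The error bounds are Eqs. (25) and (27). As $\lambda\to\infty$,

$$
\nu_k=\frac{\pi}{2\lambda}\left[\ln\frac{2C_0^2\lambda}{\pi}-k+o(1)\right],\qquad k=1,2, \tag{3}
$$

where $C_0\simeq1.464$ is the constant in the energy of a planar vortex [14]. Logarithms of this kind are familiar from trapped condensates [15]. Equations (2) and (3) supply the one absent from Eq. (1), along with the constants that accompany it.

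## II. Vortex profile on the monopole sphere

In this section, we specify the model and collect the properties of the axisymmetric vortex. In the gauge regular at the north pole, the kinetic momentum is

$$
\hat{\mathbf p}=-i\nabla-\frac{1-\cos\theta}{2\sin\theta}\,\mathbf e_\phi .
$$

In the southern gauge, $\psi$ is replaced by $e^{-i\phi}\psi$. Rotations are generated by $\hat{\mathbf L}=\mathbf r\times\hat{\mathbf p}-\mathbf r/2$. The uniform field replaces $\hat{\mathbf p}$ by $\hat{\mathbf p}-B\,\mathbf e_z\times\mathbf r/2$, so the GPE is

$$
i\partial_t\psi=\Big[\frac{\hat{\mathbf p}^2}{2}+\lambda|\psi|^2-\frac B2\hat L_z+g\Big]\psi,\qquad
g=-\frac B4\cos\theta+\frac{B^2}{8}\sin^2\theta, \tag{4}
$$

with $\int|\psi|^2=1$. Integrals without a measure are over the sphere. We write $\rho=|\psi|^2$, $\mathbf j=\mathrm{Re}(\bar\psi\hat{\mathbf p}\psi)$, and

$$
E[\psi]=\frac12\int\big(|\hat{\mathbf p}\psi|^2+\lambda\rho^2\big),\qquad
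\mathbf l=\langle\psi|\hat{\mathbf L}|\psi\rangle=\int\Big(\mathbf r\times\mathbf j-\frac{\mathbf r\rho}{2}\Big). \tag{5}
$$

Throughout, $\lambda\ge\lambda_0$, where $\lambda_0>0$ is arbitrary. Positive constants $c$ and $C$ depend only on $\lambda_0$, and $\Lambda=\ln(e+\lambda)$.

Let $\psi_0=f(\theta)e^{i\phi}$, with $f\ge0$, minimize $E$ among normalized states of this form. Denote its energy by $E_0$ and its chemical potential by $\mu$. It is a smooth solution of the stationary GPE at $B=0$. By the radial equation, $f$ vanishes only at $\theta=0$, and does so linearly. Rotating the zero to the unit vector $\mathbf n$ gives a state $\psi_{\mathbf n}$ with density $\rho_{\mathbf n}$, current $\mathbf j_{\mathbf n}$, and $\mathbf l=\mathbf n/2$ [5].

We use the variables

$$
x=\sin^2\frac\theta2,\qquad s=1-x,\qquad \tau=\ln\tan\frac\theta2 .
$$

A prime means $\partial_\tau=\sin\theta\,\partial_\theta$. Thus $x'=2xs$, $\sin^2\theta=4xs$, and $dS=\sin^2\theta\,d\tau\,d\phi=2\,dx\,d\phi$. With $\kappa=2\mu+1/4$ and the density deficit $d=\kappa-2\lambda f^2$, the radial equation becomes

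$$
f''=(s-d\sin^2\theta)f. \tag{6}
$$

Let $q=f'/f$. In Appendix A we prove

$$
0\le q\le s,\qquad q\ge1-(1+2\kappa)x, \tag{7}
$$

$$
\frac{\kappa}{1+4\kappa x}\le d\le\frac{\kappa}{1+(\kappa-\frac34)x},\qquad
\frac{\lambda}{2\pi}\le\kappa-\frac34\le\frac{2\lambda}{3\pi}. \tag{8}
$$

By Eq. (7), $f^2$ increases with $x$ and $f^2/x$ decreases. By Eq. (8), $\int_0^1d\,dx\le C\Lambda$. The normalization reads $\kappa=\lambda/2\pi+\int_0^1d\,dx$, and

$$
\frac12\int|\hat{\mathbf p}\psi_0|^2+\lambda\int\Big(f^2-\frac1{4\pi}\Big)^2=\mu-\frac\lambda{4\pi}\le C\Lambda .
$$

Consequently, with $\zeta=\lambda x/(1+\lambda x)$,

$$
c\zeta\le f^2\le C\zeta,\qquad E_0\le\frac{\lambda}{8\pi}+C\Lambda,\qquad |\nu_1|+|\nu_2|\le\frac{C\Lambda}{\lambda}. \tag{9}
$$

Equation (8) shows that the deficit decays as $\theta^{-2}$ outside the core. A hyperbolic tangent misses this tail, which produces the logarithm in Eq. (3). That expansion is derived in Appendix B.

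## III. Single vortex as the ground state

In this section, we prove the following statement. *For every $\lambda>0$, the normalized minimizers of $E$ are exactly the states $e^{i\gamma}\psi_{\mathbf n}$.*

We work with $G[\psi]=E[\psi]-\mu\int\rho$, without a normalization constraint, and set $G_0=G[\psi_0]$. For later use, we consider the perturbed stationary equation

$$
\Big[\frac{\hat{\mathbf p}^2}2+\lambda\rho-\mu\Big]\psi+R=0,\qquad
R=U\psi+\frac12(\mathbf a\cdot\hat{\mathbf p}+\hat{\mathbf p}\cdot\mathbf a)\psi. \tag{10}
$$

Here $U$ is a real function and $\mathbf a$ is a real tangent field, both of class $C^{1,\alpha}$. By elliptic regularity, $H^1$ solutions are $C^{2,\alpha}$. Every solution has a zero $\mathbf n$, because the transition function between the two gauges has winding number one. We rotate $\psi$, $U$, and $\mathbf a$ so that this zero is at the north pole.

By Eq. (6), the quotient $w=\psi/\psi_0$ satisfies

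$$
w''+w_{\phi\phi}+2qw'+2isw_\phi+2\lambda f^2\sin^2\theta\,(1-|w|^2)w=2\sin^2\theta\,\frac R{\psi_0}. \tag{11}
$$

Denoting the average over $\phi$ by $\langle\cdot\rangle$, we define

$$
K=\langle|w'|^2\rangle,\quad Y=\langle|w_\phi|^2\rangle,\quad J=\mathrm{Im}\langle\bar ww_\phi\rangle,\quad
\Pi=\lambda f^2\sin^2\theta\,\langle(1-|w|^2)^2\rangle, \tag{12}
$$

and $e=K+Y+2sJ+\Pi$.

Near the south pole, $w$ is a $C^2$ function, so all four quantities vanish as $\tau\to\infty$. Near the north pole, Taylor expansion of $\psi$ gives $w=w_0+w_{-2}e^{-2i\phi}+O(\theta)$ with constant coefficients, also after differentiation in $\tau$ or $\phi$. Hence $K,\Pi\to0$ and $Y+2sJ\to4|w_{-2}|^2-4|w_{-2}|^2=0$. This is where the position of the zero is used.

Substituting $\psi=\psi_0w$ into $G$ and integrating by parts with Eq. (6) gives

$$
G[\psi]-G_0=\pi\int f^2e\,d\tau. \tag{13}
$$

The boundary term is proportional to $ff'\langle|w|^2\rangle$ and vanishes at both poles.

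The integrand has no definite sign, because of $J$. To deal with this, set $P=2K-e$, which vanishes at both poles. Multiply Eq. (11) by $2\bar w'$, take the real part, and average over $\phi$. Using $J'=2\,\mathrm{Im}\langle\bar w'w_\phi\rangle$ and $s'=-2xs$, we find

$$
P'=-4qK+4xsJ-2(q+\cos\theta)\Pi+\Sigma,\qquad
\Sigma=4\sin^2\theta\,\mathrm{Re}\langle\bar w'R/\psi_0\rangle. \tag{14}
$$

Let $\chi=1$ on the northern hemisphere and $\chi=1/2$ on the southern one. We choose the weight

$$
W(x)=\frac1{2s}\int_x^1\chi(y)f^2(y)\,\frac{dy}y,\qquad W'=2xW-\chi f^2. \tag{15}
$$

The monotonicity of $f^2$ and $f^2/x$, together with Eq. (9), gives

$$
\frac{f^2}4\le W\le\frac{f^2}{2x},\qquad c\le W\le C\min(\Lambda,\,1+|\ln x|),\qquad |W'|\le6W. \tag{16}
$$

For the bound $W\ge c$ on $x\le1/2$, note that $sW$ decreases with $x$.

Now insert Eqs. (14) and (15) into $\int(WP)'d\tau=0$. The term $-4xsWJ$ from $2xWP$ cancels the term $4xsWJ$ from $WP'$. Using $-P=e-2K$ and Eq. (13), we obtain the exact identity

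$$
\begin{aligned}
\frac{G[\psi]-G_0}{\pi}=\int\Big[&(2\chi f^2-2xW+4qW)K+2xWY\\
&+2(s+q)W\Pi+(1-\chi)f^2e-W\Sigma\Big]d\tau .
\end{aligned}\tag{17}
$$

The term with $1-\chi$ is supported where $2s\le1$. There $k^2+2sk\ge0$ for every integer $k$, so Fourier expansion in $\phi$ gives $Y+2sJ\ge0$ and $e\ge K+\Pi$.

By Eq. (16), the total coefficient of $K$ is then at least $f^2/2+4qW$. This is at least $c$, since $q\ge1/2$ for $x\le1/(2+4\kappa)$ and $f^2\ge c$ elsewhere. The total coefficient of $\Pi$ is at least $W/2$, since $s\ge1/2$ in the north and $f^2\ge W$ in the south. Therefore

$$
c\,\mathcal D\le\frac{G[\psi]-G_0}\pi+\int W\Sigma\,d\tau,\qquad
\mathcal D=\int\big[K+W(xY+\Pi)\big]d\tau. \tag{18}
$$

The expansions at the poles show that $\mathcal D$ is finite.

The functional $G$ is coercive and weakly lower semicontinuous on $H^1$, so it has a minimizer. Any minimizer solves Eq. (10) with $R=0$ and satisfies $G\le G_0$. Equation (18) forces $\mathcal D=0$, so $w$ is a constant of modulus one. Thus $G\ge G_0$ for all $\psi$, with equality only for $e^{i\gamma}\psi_{\mathbf n}$. Since $E=G+\mu$ on normalized states, the statement follows.

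## IV. Rigidity of the vortex-monopole structure

In this section, we bound the deformation of the vortex by its excess energy. Let $\|\cdot\|_{-3}$ be the norm dual to $H^3$, applied to vector fields componentwise. It controls all moments against smooth functions.

*There are $\delta_0,C>0$, depending only on $\lambda_0$, such that every normalized state with $\delta=E[\psi]-E_0\le\delta_0$ satisfies, for some $\mathbf n$,*

$$
\lambda\|\rho-\rho_{\mathbf n}\|_{-3}^2+\frac1\Lambda\|\mathbf j-\mathbf j_{\mathbf n}\|_{-3}^2\le C\delta. \tag{19}
$$

By Eq. (5), this implies $|\mathbf l-\mathbf n/2|^2\le C\Lambda\delta$. The factor $\lambda$ in Eq. (19) is what allows the small finite-core torque to be resolved.

### A. Solutions of the perturbed equation

Write $\|\cdot\|$ for the $C^1$ norm. We first show that, if $\|U\|\le\sqrt\lambda$ and $\|\mathbf a\|\le c_0/\sqrt\Lambda$ with $c_0$ small enough, then a solution of Eq. (10) with a zero at $\mathbf n$ obeys

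$$
\mathcal D\le C\Big(G[\psi]-G_0+\frac{\|U\|^2}\lambda+\|\mathbf a\|^2\Big), \tag{20}
$$

$$
\lambda\|\rho-\rho_{\mathbf n}\|_{L^2}^2+\frac1\Lambda\|\mathbf j-\mathbf j_{\mathbf n}\|_{L^1}^2\le C\mathcal D. \tag{21}
$$

Equation (10) has kinetic operator $(\hat{\mathbf p}+\mathbf a)^2/2$ and potential $U-|\mathbf a|^2/2$. At the maximum of $\rho$, it gives $\lambda\rho\le\mu+|U|+|\mathbf a|^2/2\le C\lambda$. After rescaling lengths by $\lambda^{-1/2}$, all coefficients are bounded in either gauge patch. The interior gradient estimate then gives $|\hat{\mathbf p}\psi|\le C\sqrt\lambda$. Since $\psi$ vanishes at the north pole, $\rho\le C\zeta$, and Eq. (9) yields $|w|\le C$.

We split $\Sigma=\Sigma_U+\Sigma_a$ according to the two terms of $R$. We repeatedly use $\int(W+W^2)\sin^2\theta\,d\tau\le C$, which follows from Eq. (16).

The first part is $\Sigma_U=2\sin^2\theta\,\langle U(|w|^2-1)'\rangle$. We multiply it by $1=\zeta+(1-\zeta)$. In the term with $\zeta$, we integrate by parts and use $|\zeta'|\le2\zeta$, $|W'|\le6W$, and $\zeta\le Cf$. In the other term, we use $|w|\le C$ and $(1-\zeta)\sin\theta\le\lambda^{-1/2}$. This gives

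$$
\Big|\int W\Sigma_U\,d\tau\Big|\le\frac{C\|U\|}{\sqrt\lambda}\int W\sin\theta\,\big(\sqrt\Pi+\sqrt K\big)\,d\tau\le C\|U\|\sqrt{\frac{\mathcal D}\lambda}.
$$

For the second part, let $\mathbf v=(s/\sin\theta)\mathbf e_\phi$ be the velocity of $\psi_0$. Then

$$
\frac{\hat{\mathbf p}\psi}{\psi_0}=-i\nabla w+(\mathbf v-i\nabla\ln f)w .
$$

The contribution of $\Sigma_a$ quadratic in $w'$ is purely imaginary before taking the real part, and drops out. Since $q\le s\le1$, we obtain $|\Sigma_a|\le C\|\mathbf a\|\sin\theta\,\sqrt K\,(1+\sqrt Y)$. With $\sin^2\theta\le4x$ and $W\le C\Lambda$,

$$
\int W|\Sigma_a|\,d\tau\le C\|\mathbf a\|\big(\sqrt{\mathcal D}+\sqrt\Lambda\,\mathcal D\big).
$$

For small $c_0$, the last term is absorbed into the left side of Eq. (18). Young's inequality then gives Eq. (20).

For Eq. (21), we have $\lambda\|\rho-\rho_{\mathbf n}\|_{L^2}^2=2\pi\int f^2\Pi\,d\tau\le C\mathcal D$. The current difference is

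$$
\mathbf j-\mathbf j_{\mathbf n}=f^2(|w|^2-1)\mathbf v+f^2\,\mathrm{Im}(\bar w\nabla w).
$$

The $L^1$ norm of the first term is at most $\|f\mathbf v\|_{L^2}\|f(1-|w|^2)\|_{L^2}\le C\sqrt{\Lambda\mathcal D/\lambda}$. That of the second is at most

$$
C\int f^2\sqrt{xs}\,\big(\sqrt K+\sqrt Y\big)\,d\tau\le C\sqrt{\Lambda\mathcal D},
$$

because $\int sf^4d\tau\le C\Lambda$. This proves Eq. (21).

### B. Arbitrary states

We pass to arbitrary states by penalization, in the spirit of the selection principle of Ref. [16]. Let the given state have density $\tilde\rho$, current $\tilde{\mathbf j}$, and excess energy $\delta$. Minimize

$$
G[\psi]+\lambda\|\rho-\tilde\rho\|_{-3}^2+\frac1\Lambda\|\mathbf j-\tilde{\mathbf j}\|_{-3}^2
$$

over $H^1$. A minimizer exists, since $\rho$ and $\mathbf j$ converge in $H^{-3}$ along weakly convergent sequences in $H^1$. The minimum is at most $G_0+\delta$, and $G\ge G_0$ by Sec. III. Hence $G-G_0$ and both penalties are at most $\delta$ at the minimizer.

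The Euler-Lagrange equation is Eq. (10). Here $U$ is the $H^3$ Riesz representative of $2\lambda(\rho-\tilde\rho)$, and $\mathbf a$ is the tangential part of that of $2(\mathbf j-\tilde{\mathbf j})/\Lambda$. Since $H^3\subset C^{1,\alpha}$,

$$
\|U\|\le C\sqrt{\lambda\delta},\qquad\|\mathbf a\|\le C\sqrt{\delta/\Lambda}.
$$

For $\delta\le\delta_0$, Eq. (20) applies and gives $\mathcal D\le C\delta$. Equation (21), the bounds on the penalties, and the triangle inequality now give Eq. (19).

## V. Vortex precession in an external field

In this section, we derive the precession law from Eq. (4). Solutions with $H^2$ initial data are global, by the argument of Ref. [17]. They conserve the norm, $l_z$, and $E+\int g\rho$. The interaction exerts no net torque, since $\int\rho\,\mathbf r\times\nabla\rho=0$, so exactly

$$
\dot{\mathbf l}=-\frac B2\mathbf e_z\times\mathbf l-\int\rho\,\mathbf r\times\nabla g. \tag{22}
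$$

For the undeformed vortex, the addition theorem gives $\int P_k(\cos\theta)\rho_{\mathbf n}=-\nu_kP_k(n_z)$. Its potential energy is therefore

$$
\int g\rho_{\mathbf n}=\Phi(n_z),\qquad
\Phi(z)=\frac{B^2}{12}+\frac B4\nu_1z+\frac{B^2}{12}\nu_2P_2(z). \tag{23}
$$

Differentiating under a rotation of $\mathbf n$, we find $-\int\rho_{\mathbf n}\mathbf r\times\nabla g=\Phi_z(n_z)\,\mathbf e_z\times\mathbf n$. The frequency in Eq. (2) is $\omega=-B/2+2\Phi_z(\cos\theta_v)$. With $b=|B|+B^2$, Eq. (9) gives $|\Phi_z|+|\Phi_{zz}|\le Cb\Lambda/\lambda$.

### A. Precession for all times

Assume $b^2\Lambda\le c_1\lambda$, where $c_1$ is a sufficiently small constant depending only on $\lambda_0$. Consider normalized $H^2$ initial data with

$$
l_z=\frac12\cos\theta_v,\qquad E+\int g\rho\le E_0+\Phi(\cos\theta_v)+\frac{b^2}\lambda. \tag{24}
$$

These conditions hold in the protocol of Ref. [5], where the field is switched on suddenly in the state $\psi_{\mathbf n}$. They also allow weak initial sound.

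*For all times, the solution satisfies Eq. (19) with $\delta\le Cb^2/\lambda$, and*

$$
\big|\dot{\mathbf l}-\omega\,\mathbf e_z\times\mathbf l\big|\le\frac{Cb^2}\lambda. \tag{25}
$$

To prove this, let $\delta(t)=E[\psi(t)]-E_0$. The conservation laws give

$$
\delta\le\frac{b^2}\lambda+\Phi(\cos\theta_v)-\int g\rho. \tag{26}
$$

For any normalized state, $\lambda\|\rho-1/4\pi\|_{L^2}^2\le2(E-\lambda/8\pi)$. Apply this to $\psi(t)$ and to the undeformed vortex, and use Eq. (9). Equation (26) then gives

$$
\delta\le\frac{b^2}\lambda+Cb\sqrt{\frac{\Lambda+\delta}\lambda}.
$$

Thus $\delta\le\delta_0$ for small $c_1$, and Eq. (19) supplies a direction $\mathbf n(t)$.

Conservation of $l_z$ implies $|n_z-\cos\theta_v|\le C\sqrt{\Lambda\delta}$. Replacing $\rho$ by $\rho_{\mathbf n}$ in Eq. (26), we obtain

$$
\delta\le\frac{b^2}\lambda+Cb\sqrt{\frac\delta\lambda}+\frac{Cb\Lambda}\lambda\sqrt{\Lambda\delta}.
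$$

Since $\Lambda^3\le C\lambda$, it follows that $\delta\le Cb^2/\lambda$.

Finally, in Eq. (22) we replace $\rho$ by $\rho_{\mathbf n}$, and then $\mathbf n$ by $2\mathbf l$. The two errors are at most $Cb\sqrt{\delta/\lambda}$ and $C(b\Lambda/\lambda)\sqrt{\Lambda\delta}$. Both are bounded by $Cb^2/\lambda$, which proves Eq. (25).

In particular, $\mathbf n(t)$ stays within $Cb\sqrt{\Lambda/\lambda}$ of $2\mathbf l(t)$. If $\sin^2\theta_v\ge C b\sqrt{\Lambda/\lambda}$ with $C$ large enough, the transverse part of $\mathbf l$ has length at least $\frac14\sin\theta_v$. The azimuth $\phi_v$ of $\mathbf l$ then obeys

$$
|\dot\phi_v-\omega|\le\frac{Cb^2}{\lambda\sin\theta_v}.
$$

At every fixed $\lambda$, the weak-field frequency is therefore $-(1-\nu_1)B/2+O(B^2)$, whatever the size of the core. At fixed $B$ and large $\lambda$, the error is $O(1/\lambda)$, so both logarithmic terms of Eq. (2) are resolved.

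### B. Exactly precessing solutions

The order $1/\lambda$ can be determined as well. Fix $0<\theta_v<\pi$, and minimize $E+\int g\rho$ at unit norm and $l_z=\frac12\cos\theta_v$. Both constraints are weakly continuous on $H^1$, so a minimizer $\psi_*$ exists. They are independent, because $\frac12\cos\theta_v$ is not an eigenvalue of $\hat L_z$. Hence there are real multipliers $\mu_*$ and $\Omega$ with

$$
\Big[\frac{\hat{\mathbf p}^2}2+\lambda\rho+g-\Omega\hat L_z\Big]\psi_*=\mu_*\psi_* .
$$

It follows that $e^{-i\mu_*t}e^{-i\omega_*t\hat L_z}\psi_*$, with $\omega_*=\Omega-B/2$, solves Eq. (4) and rotates without change of shape. It satisfies Eq. (24), by comparison with $\psi_{\mathbf n}$.

*For fixed $B$ and $\theta_v$, as $\lambda\to\infty$,*

$$
\omega_*=\omega+O\big(\Lambda^{3/2}\lambda^{-5/4}\big). \tag{27}
$$

*Moreover, every zero of $\psi_*$ lies within $O(\Lambda^{3/2}\lambda^{-1/2})$ of $2\mathbf l$.*

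Constants in this proof may depend on $B$ and $\theta_v$. Subsection A gives $\delta=O(1/\lambda)$ and $\Omega=O(\Lambda/\lambda)$. Taking the scalar product of the stationary equation with $\psi_*$ gives $\mu_*=\lambda/4\pi+O(\Lambda)$, because

$$
0\le\frac12\int|\hat{\mathbf p}\psi_*|^2+\lambda\int\rho^2-\frac\lambda{4\pi}\le2\Big(E-\frac\lambda{8\pi}\Big)\le C\Lambda .
$$

Thus $\psi_*$ solves Eq. (10) with

$$
U=g+\mu-\mu_*+\frac\Omega2\cos\theta,\qquad\mathbf a=-\Omega\,\mathbf e_z\times\mathbf r,
$$

where $\|U\|=O(\Lambda)$ and $\|\mathbf a\|=O(\Lambda/\lambda)$. For any zero $\mathbf n$, Eq. (20) gives $\mathcal D=O(\Lambda^2/\lambda)$. Equation (21) then gives $|\mathbf n-2\mathbf l|=O(\Lambda^{3/2}\lambda^{-1/2})$, as claimed.

In Appendix C we show that, for every fixed $C^1$ function $h_0$,

$$
\int h_0\big[\lambda(\rho-\rho_{\mathbf n})+U\big]=O\big(\Lambda^{3/2}\lambda^{-1/4}\big). \tag{28}
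$$

The leading deformation of the density is therefore $-U/\lambda$. It is axisymmetric and exerts no torque: $\int h_0U=0$ when $h_0$ is a Cartesian component of $\mathbf r\times\nabla g$. Equation (22) becomes

$$
\Omega\,\mathbf e_z\times\mathbf l=\Phi_z(n_z)\,\mathbf e_z\times\mathbf n+O\big(\Lambda^{3/2}\lambda^{-5/4}\big).
$$

Replacing $\mathbf n$ by $2\mathbf l$ costs $O(\Lambda^{5/2}\lambda^{-3/2})$, and $|\mathbf e_z\times\mathbf l|\to\frac12\sin\theta_v$. This proves Eq. (27).

Combining Eqs. (2), (3), and (27), we arrive at

$$
\boxed{\;\omega_*=-\frac B2+\frac{\pi B}{4\lambda}\Big[\ln\frac{2C_0^2\lambda}\pi-1\Big]+\frac{\pi B^2\cos\theta_v}{4\lambda}\Big[\ln\frac{2C_0^2\lambda}\pi-2\Big]+o\Big(\frac1\lambda\Big).\;} \tag{29}
$$

The two brackets are approximately $\ln\lambda-0.69$ and $\ln\lambda-1.69$.

Equation (1) thus has the correct dependence on $B$ and $\theta_v$ at this order. Its single coefficient $n_{\rm miss}$ must be replaced by two different ones, and the fitted value underestimates both by a factor that grows as $\ln\lambda$. For example, the larger shell of Ref. [5] corresponds to $\lambda\simeq4.5\times10^3$ under the dimensional reduction given there. At this value, the explicit terms of Eq. (3) give $\lambda\nu_1\simeq12.1$ and $\lambda\nu_2\simeq10.6$, compared with $\lambda n_{\rm miss}\simeq6.8$.

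## VI. Conclusion

We have proved that the single vortex is the unique ground state of a spherical BEC with a minimal monopole, up to symmetries, at every repulsive interaction strength. A weighted identity also controls its deformation uniformly in the core size. This gives a precession law for all times without assuming rigidity, and the frequency of exactly precessing solutions through order $1/\lambda$.

The same proofs cover gravity along the field. Adding $\gamma\cos\theta$ to $g$ adds $-2\gamma\nu_1$ to $\omega$, with $b$ replaced by $b+|\gamma|$.

Our results concern the two-dimensional GPE. They take the synthetic monopole of Ref. [5] as given and do not include the finite thickness of a shell. The constants in the error bounds are uniform as stated, but we have not evaluated them numerically.

## Appendix A: Bounds on the profile

Equation (6) can be written as $f''=\sin^2\theta\,(1/4x-d)f$. Suppose that $f'<0$ on a maximal interval $(\tau_1,\tau_2)$. Since $f(-\infty)=0<f$, the point $\tau_1$ is finite, with $f'(\tau_1)=0$ and $f''(\tau_1)\le0$. On the interval, $1/4x-d$ strictly decreases, so $f''<0$. This contradicts $f'(\tau_2)=0$, which also holds if $\tau_2=\infty$. Hence $q\ge0$ and $d$ is nonincreasing.

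The Wronskian $Z=f\sqrt x\,(s-q)$ vanishes at both poles and obeys

$$
Z'=f\sqrt x\,\sin^2\theta\,\Big(d-\frac34\Big).
$$

Its derivative changes sign at most once, from positive to negative. Thus $Z\ge0$ and $q\le s$. Furthermore,

$$
(s-q)'=s'-s+q^2+d\sin^2\theta\le\kappa\sin^2\theta=2\kappa x' .
$$

Integration from the north pole completes the proof of Eq. (7).

The lowest eigenvalue of $\hat{\mathbf p}^2/2$ is $1/4$, with profile $f^2=x/2\pi$ [2]. Let $T\ge1/4$ be the kinetic energy of $\psi_0$. Then $\mu=T+\lambda\int f^4\ge1/4+\lambda/4\pi$. Using the lowest eigenfunction as a trial state gives $\mu=2E_0-T\le1/4+\lambda/3\pi$. These are the bounds on $\kappa$ in Eq. (8).

The function $u=\sqrt{2\lambda}f$ solves

$$
\mathcal T[u]\equiv-\frac{\Delta u}u+\frac1{4x}+u^2-\kappa=0,\qquad\Delta=\partial_x\,x(1-x)\,\partial_x .
$$

We compare it with $u_\beta=\sqrt{\kappa x/(x+\beta)}$. A planar comparison function of this form is used in Ref. [9]. Direct calculation gives

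$$
\mathcal T[u_\beta]=\frac{3\beta(1+\beta)}{4(x+\beta)^2}+\frac{1/4-\kappa\beta}{x+\beta}.
$$

This is nonnegative for $\beta=1/4\kappa$ and nonpositive for $\beta=1/(\kappa-3/4)$. The bounded ratio $h=u_\beta/u$ satisfies

$$
(u^2h')'=\sin^2\theta\;uu_\beta\big(u_\beta^2-u^2-\mathcal T[u_\beta]\big),
$$

and $u^2h'$ vanishes at both poles. Multiply by $(1-h)_+$ in the first case and by $(h-1)_+$ in the second, and integrate. The signs of the two sides force $h\ge1$ and $h\le1$, respectively. This gives the bounds on $d$ in Eq. (8).

## Appendix B: Density moments at strong interaction

By orthogonality of the Legendre polynomials,

$$
\nu_k=\frac{2\pi}\lambda\int_0^1P_k(1-2x)\,d\,dx .
$$

The normalization gives $\kappa/\lambda\to1/2\pi$. We split the integral at $x_1=r_1^2/4\kappa$, and let first $\lambda$ and then $r_1$ tend to infinity.

In the core, set $x=r^2/4\kappa$. By Eqs. (6) and (8), subsequences of $u/\sqrt\kappa$ converge in $C^1_{\rm loc}(0,\infty)$ to a solution of

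$$
F_{rr}+\frac{F_r}r-\frac F{r^2}+(1-F^2)F=0,\qquad\frac{r^2}{r^2+4}\le F^2\le\frac{r^2}{r^2+1}.
$$

The positive solution with $F(0)=0$ and $F(\infty)=1$ is unique [18], so the whole family converges. It satisfies $1-F^2=O(r^{-2})$ and $F_r=O(r^{-3})$; see, for example, Ref. [9]. The constant $C_0$ is defined by [14]

$$
\int_0^{r_1}\Big[F_r^2+\frac{F^2}{r^2}+\frac12(1-F^2)^2\Big]r\,dr=\ln(C_0r_1)+o(1).
$$

Multiplying the equation by $r^2F_r$ gives $\int_0^\infty(1-F^2)^2r\,dr=1$. Multiplying it by $rF$ replaces the first two terms of the integrand above by $F^2(1-F^2)$, up to a vanishing boundary term. The core contribution is therefore

$$
\frac12\int_0^{r_1}(1-F^2)\,r\,dr=\frac12\ln(C_0r_1)+\frac14+o(1).
$$

Outside the core, Eq. (6) gives

$$
d=\frac1{4x}-\frac12\partial_xq-\frac{q^2}{4xs}.
$$

After an integration by parts, the last two terms contribute at most $C\big[q(x_1)+\int_{\tau(x_1)}^\infty q\,d\tau\big]$. Here $q(x_1)\to r_1F_r(r_1)/F(r_1)$. By Eq. (8),

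$$
\int_{\tau(x_1)}^\infty q\,d\tau=\ln\frac{u(1)}{u(x_1)}\le\frac12\ln\Big[1+\frac1{(\kappa-3/4)x_1}\Big].
$$

Both terms vanish in the iterated limit. For $k=1,2$, the remaining integral is

$$
\int_{x_1}^1\frac{P_k(1-2x)}{4x}\,dx=\frac14\Big[\ln\frac{4\kappa}{r_1^2}-k-1\Big]+o(1).
$$

The two regions add up to $\frac14[\ln(4C_0^2\kappa)-k]+o(1)$, which proves Eq. (3).

## Appendix C: Density response of the precessing solution

Here $\theta$ is measured from the zero $\mathbf n$, and $\mathcal D=O(\Lambda^2/\lambda)$. Set $\epsilon=\lambda^{-1/4}$ and $h=h_0\eta$. The cutoff $\eta$ vanishes for $\theta<\epsilon$, equals one for $\theta>2\epsilon$, and satisfies $|\nabla\eta|\le C/\epsilon$.

Multiply Eq. (11) by $h\bar w$, take the real part, and integrate over $\tau$ and $\phi$. This gives

$$
\begin{aligned}
\int h\big[\lambda(\rho-\rho_{\mathbf n})+U\big]|w|^2=&-\int h\Big[\frac12|\nabla w|^2+\mathbf v\cdot\mathrm{Im}(\bar w\nabla w)+\frac{\mathbf a\cdot\mathbf j}{f^2}\Big]\\
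&-\int\Big(\frac12\nabla h-h\nabla\ln f\Big)\cdot\mathrm{Re}(\bar w\nabla w).
\end{aligned}
$$

On the support of $h$, we have $f^2\ge c$ and $|\mathbf v|+|\nabla\ln f|+|\nabla h|\le C/\theta$. Also,

$$
\int_{\theta>\epsilon}|\nabla w|^2\le\frac{C\mathcal D}{\epsilon^2},\qquad\int_{\theta>\epsilon}\theta^{-2}\le C\Lambda,\qquad\|\mathbf j\|_{L^1}\le C\sqrt\Lambda .
$$

The right side is thus bounded by

$$
C\Big(\frac{\mathcal D}{\epsilon^2}+\frac{\sqrt{\Lambda\mathcal D}}\epsilon+\|\mathbf a\|\sqrt\Lambda\Big)=O\big(\Lambda^{3/2}\lambda^{-1/4}\big).
$$

On the left side, $|w|^2-1=(\rho-\rho_{\mathbf n})/f^2$. By Eq. (21), replacing $|w|^2$ by one costs at most $C(\mathcal D+\Lambda\sqrt{\mathcal D/\lambda})$. Removing the cutoff then costs at most $C(\epsilon\sqrt{\lambda\mathcal D}+\epsilon^2\Lambda)$. Both errors are within the same bound, and Eq. (28) follows.
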